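\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Singular K3 quartic surfaces with more than 56 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic different from 2 and 3, a non-smooth quartic surface with only rational double points contains at most 56 lines, with exactly one exception. The exception is a surface in characteristic 5 with one node and 60 lines. The bound 56 is attained in characteristics 5 and 19. The proof restricts the flecnodal divisor to the tangent cone at a singular point, and it needs no computer.
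\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{K3 quartic surface} is a quartic in $\PP^3$ with at worst isolated rational double points. We prove the following.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be an algebraically closed field of characteristic $\neq2,3$, and let $X\subset\PP^3_\Bbbk$ be a K3 quartic surface with at least one singular point. Then $X$ contains at most $56$ lines, unless $\Bbbk$ has characteristic $5$ and $X$ is projectively equivalent to
\[
Y_{60}:\qquad \sum_{i=1}^5x_i=0,\qquad \sum_{i=1}^5x_i^4=\Bigl(\sum_{i=1}^5x_i^2\Bigr)^2 .
\]
The surface $Y_{60}$ has one node and exactly $60$ lines. Singular K3 quartic surfaces with exactly $56$ lines exist in characteristics $5$ and $19$.
\end{theorem}

Thus the largest number of lines on a singular K3 quartic is 60 in characteristic 5, and its maximum over all characteristics greater than 5 is 56.

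The bound of 64 lines for smooth quartics is due to Segre \cite{segre} and Rams--Sch\"utt \cite{RS}. Veniani \cite{V} extended it to all K3 quartics in characteristic $\neq2,3$ and asked for the optimal bound in the presence of a singular point. Over $\mathbb C$, Degtyarev, Itenberg and Sert\"oz \cite{DIS} classified the smooth quartics with more than 52 lines, and Degtyarev and Rams \cite{DR} showed that the optimal bound for singular K3 quartics is 52. Both proofs are computer-aided. Complex quartics with worse singularities are treated in \cite{DR2}.

The lattice-theoretic results carry over to surfaces that lift to characteristic zero with their Picard group, but not to supersingular ones. Smooth supersingular quartics in characteristics 2 and 3 were studied by Degtyarev \cite{D}. For singular quartics in characteristic at least 5, the best published bound known to us is still 64. Our theorem is new in these characteristics; in characteristic zero it is weaker than \cite{DR}. We do not determine the maximum in each individual characteristic other than 5 and 19.

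The surface $Y_{60}$ belongs to the $S_5$-invariant pencil in which Rams and Sch\"utt \cite{RS2} found a smooth quartic with 60 lines. As we recall, a singular quartic with 56 lines in characteristic 5 occurs in later work of Veniani, so we claim no novelty for that number.

Every line not through a node meets its tangent cone twice, and the cone cuts $X$ in lines through the node and a rational curve $C$. We count the lines meeting $C$ with the flecnodal divisor, as is done for conics in \cite{segre,RS}. The new point is that this divisor is highly singular at the node. The resulting estimate fails only if $C$ is an asymptotic curve, which leads to $Y_{60}$. Planes through the node that split into four lines need a separate treatment. Here we use Veniani's valency bounds, Nikulin's even sets \cite{N}, and an obstruction modulo 3 modelled on the treatment of lines of type $(4,6)$ in \cite{DIS} (see also \cite[\S3]{V}).

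Section~\ref{sec:setup} collects the tools, and Section~\ref{sec:planes} describes split planes through singular points. In Section~\ref{sec:flec} we reduce to surfaces with nodes, which are studied in Sections \ref{sec:nosplit}--\ref{sec:four}. Section~\ref{sec:proof} assembles the proof, and Section~\ref{sec:examples} contains the examples.

\section{Setup}\label{sec:setup}

Let $X$ be a K3 quartic surface over $\Bbbk$, let $Z$ be its minimal desingularization and $H$ the class of a plane section. The number of lines on $X$ is finite, and we denote it by $N$. A curve and its strict transform have the same name, and intersection numbers are taken on $Z$.

Following \cite{V}, the \emph{singularity} of a line $l$ is the number of singular points on it. Its \emph{valency} $v(l)$ is the number of lines meeting it at smooth points. A plane is \emph{split} if it cuts $X$ in four lines, not necessarily distinct.

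\begin{proposition}[{\cite[\S\S1, 2, 4]{V}}]\label{prop:V}
Let $l\subset X$ be a line.
\begin{enumerate}[(a)]
\item The planes through $l$ induce an elliptic fibration on $Z$. The Euler numbers of its fibers add up to $24$. A plane containing another line contributes at least $2$, and a split plane at least $3$. If $l$ lies on no split plane, it meets at most $12$ lines.
\item The singularity of $l$ is $0$, $1$, $2$ or $3$, and then $v(l)\le20$, $13$, $9$ or $2$, respectively. If $l$ is a multiple component of a plane section, every line meeting it at a smooth point lies in that plane.
\item If $v(l)>18$, then $X$ has a projective automorphism of order $3$ which preserves each plane through $l$ and is transitive on the points where the residual cubic meets $l$.
\item At most $8$ lines pass through a singular point.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:val}
\begin{enumerate}[(a)]
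\item Let $l$ contain exactly one singular point $P$, and let $v(l)>2$. A plane through $l$ contributes at most $2$ to $v(l)$. If it contributes $2$, it contains exactly one further line through $P$. Let $\pi$ be the number of such planes. If some plane contributes $c\le1$ and its fiber has Euler number $\chi$, then
\[2v(l)\le24+\pi-(\chi-2c).\]
\item If $l$ has singularity $2$ and contains a node, then $v(l)\le8$.
\item If $l$ has singularity $0$ and some residual cubic consists of three lines that are disjoint on $Z$, then $v(l)\le19$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every residual cubic passes through $P$. Now add up Euler numbers.

(b) We may assume that no plane is tangent to $X$ along $l$. The residual cubics then meet $l$ in the two singular points and a moving point. By \cite[\S2]{V}, $v(l)\le8$ unless the Hessian of the cubic always vanishes at the moving point. When this point is the node, the cubic is smooth there and has contact of order exactly 2 with $l$. So the Hessian does not vanish.

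(c) That fiber has Euler number at least 6, and 17 further lines would need at least $5\cdot3+4=19$.
\end{proof}

\begin{lemma}\label{lem:coh}
\begin{enumerate}[(a)]
\item For $n=2,3$, the space $\Pic Z/n$ embeds isometrically in the reduction modulo $n$ of a lattice of rank $22$ and determinant $-1$. So if $d$ classes are independent modulo $2$ and their Gram matrix has corank $r$ modulo $2$, then $d+r\le22$.
\item A non-empty sum of disjoint smooth rational curves that is divisible by $2$ has $8$ or $16$ terms.
\item The Gram determinant of any $21$ classes is zero in $\Bbbk$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. For (a), use $\Pic Z/n\subset H^2(Z,\mu_n)$ and lift $Z$ to characteristic zero \cite{Del}. Part (b) is Nikulin's lemma \cite{N}, whose proof by a double cover works in characteristic $\ne2$. For (c), the intersection form with values in $\Bbbk$ factors through the 20-dimensional space $H^1(Z,\Omega^1)$.
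\end{proof}

For a singular point $P$, let $l_1,\dots,l_m$ be the lines through it. If $P$ is a node, we write $e$ for its exceptional curve. We choose coordinates $[1:s:z:w]$ with $P=[0:0:0:1]$ in which $X$ is given by
\begin{equation}\label{eq:node}
F=\zeta w^2+f_3(s,z)\,w+f_4(s,z)=0,\qquad \zeta=z-s^2 .
\end{equation}
Put $a=f_3(s,s^2)$ and $b=f_4(s,s^2)$, regarded as binary forms of degrees 6 and 8. On the tangent cone $\zeta=0$, the surface cuts the curve $aw+b=0$. The $l_i$ correspond to the roots of $\gcd(a,b)$. Let $\mu_i$ be their multiplicities and $\mu=\sum\mu_i$. If $a\ne0$, this curve is $C+\sum\mu_il_i$, where $C$ is given by $w=-b/a$. On $Z$ the curve $C$ is smooth and rational, and
\[C\cdot H=8-\mu,\qquad C\cdot e=6-\mu .\]
A line not through $P$ meets the cone in a scheme of length 2. A plane through $P$ contains at most two such lines.

\emph{In Sections \ref{sec:planes}--\ref{sec:four} we assume that $N\ge57$.}

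\section{Split planes through singular points}\label{sec:planes}

We refine a count from \cite[\S4]{V}.

\begin{lemma}\label{lem:six}
At every node $a\neq0$, and at every singular point $m\le6$.
\end{lemma}

\begin{proof}
Suppose that four coplanar lines pass through a singular point. Lemma~\ref{lem:val}(a), with $\pi\le4$, $c=0$ and $\chi\ge3$, bounds their valencies by 12. Then $N\le8+48$, a contradiction. This gives $m\le6$ if the tangent cone is a union of planes. It remains to exclude a node with $a=0$.

At such a node, each line not through $P$ lies in the plane of two of the $l_i$, or in the tangent plane to the cone at a multiple root of $b$. If $m\le7$, then $N\le m+m(m-1)+2(8-m)\le51$. If $m=8$, all $l_i$ have singularity 1 and $\sum v(l_i)=2(N-8)>96$. So some $v(l_i)=13$ is odd, and some plane cuts $l_i+l_j+2l$. Counting the lines that meet this plane gives $N\le3+6+2\cdot12+3\cdot7=54$.
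\end{proof}

\begin{proposition}\label{prop:plane}
A split plane $\Pi$ through a singular point $P$ contains no other singular point. It consists of two distinct lines $l_i,l_j$ through $P$ and two distinct lines $u,u'$ not through $P$. Moreover $v(u),v(u')\le18$ and
\begin{equation}\label{eq:plane}
N=m+v(l_i)+v(l_j)+v(u)+v(u')-8 .
\end{equation}
In particular $v(l_i)+v(l_j)\ge29-m$.
\end{proposition}

\begin{proof}
A multiple line in $\Pi$ meets at most 15 lines outside $\Pi$. If $\Pi$ contains at most two distinct lines, then $N\le37$. If it contains a double line and two simple ones, then $N\le3+15+\max(18+18,\ 13+13+4)=54$. So there are four distinct lines, and by the previous proof they do not all pass through a singular point.

Suppose that three of them pass through a singular point $T$. At most three lines outside $\Pi$ pass through $T$. If one of the three has singularity 1, its valency is at most 12 by Lemma~\ref{lem:val}(a): here $\pi\le3$, $c=1$, and $\chi\ge4$ because the fiber has two disjoint components. So away from $T$ it meets at most 11 lines outside $\Pi$. If it has singularity 2, it meets at most $9+4$. The fourth line has singularity $j=0,1,2,3$, and it meets at most $16,11,8,2$ lines outside $\Pi$ at smooth points (use Lemma~\ref{lem:val}(c) for $j=0$). Thus $N\le56,53,52,48$.

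So every singular point of $\Pi$ lies on exactly two of the four lines. Share the at most four other lines through it equally between these two. A line of singularity $j$ then accounts for at most $v-3+3j$ lines outside $\Pi$, that is, for at most $17,13,12,8$ lines when $j=0,1,2,3$. Since $N>56$, some line $u\subset\Pi$ has singularity 0. The other three form a triangle whose vertices include all singular points of $\Pi$.

If all three vertices are singular, Lemma~\ref{lem:val}(c) gives $N\le4+36+16=56$. Otherwise an automorphism of order 3 preserving the triangle fixes each side. Hence $v(u)\le18$ by Proposition~\ref{prop:V}(c).

If two vertices are singular, then $N\le4+13+13+12+15=57$. Equality requires six lines through each of them and valency 9 for the line joining them. A point on six lines is a node, since otherwise three of the lines are coplanar, which we have excluded. This contradicts Lemma~\ref{lem:val}(b).

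So only one vertex is singular, and counting the lines that meet $\Pi$ gives \eqref{eq:plane}.
\end{proof}

\section{The flecnodal divisor}\label{sec:flec}

Let $F(x,y,z)$ be an affine equation of $X$. Let $\Phi(F)$ be the resultant of the linear, quadratic and cubic Taylor forms of $F$ at a variable point. Where $X$ is a graph $z=\phi(x,y)$, put
\[\phi_j(\lambda)=\tfrac1{j!}(\partial_x+\lambda\partial_y)^j\phi\qquad(j=2,3,4).\]
Then $\Phi=\pm F_z^{11}\Res(\phi_2,\phi_3)$. On $X$ this is Salmon's flecnodal form, a section of $\mathcal O_X(20)$ that does not depend on the chart \cite{salmon}. It vanishes on every line. The roots of $\phi_2$ are the \emph{asymptotic directions}. Since $X$ is a quartic, a common root of $\phi_2,\phi_3,\phi_4$ is the slope of a line on $X$. We have
\begin{equation}\label{eq:diff}
(\partial_x+\lambda\partial_y)\phi_j=(j+1)\phi_{j+1},\qquad \partial_y\phi_j=\partial_\lambda\phi_{j+1}.
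\end{equation}

Suppose that $\phi_2=u(\lambda-\lambda_1)(\lambda-\lambda_2)$ with distinct roots. Then $\Res(\phi_2,\phi_3)=u^3\phi_3(\lambda_1)\phi_3(\lambda_2)$. Differentiating $\phi_2(\lambda_i)=0$ shows that $\partial_x+\lambda_i\partial_y$ kills $\lambda_i$ wherever $\phi_3(\lambda_i)=0$. At such points, therefore,
\begin{equation}\label{eq:key}
(\partial_x+\lambda_i\partial_y)\bigl(\phi_3(\lambda_i)\bigr)=4\phi_4(\lambda_i).
\end{equation}

\begin{lemma}\label{lem:mult}
Along an irreducible curve on $X$ other than a line, $\Phi$ vanishes to order at most $2$. In particular $\Phi$ defines a divisor $\FF\in|20H|$ on $Z$.
\end{lemma}

\begin{proof}
Take a general point of the curve, lying on no line, and let $\tau$ be the slope of the curve. If $\phi_2$ vanished identically along the curve, differentiation would give $\phi_3(\tau)=\partial_\lambda\phi_3(\tau)=0$, and then $\phi_4(\tau)=0$. This is impossible. If $\phi_2$ has distinct roots at the point, the claim follows from \eqref{eq:key}.

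Otherwise let $0$ be a double root of $\phi_2=q_0+q_1\lambda+u\lambda^2$ and a root of $\phi_3$ at the point, with $u$ a unit. Write $\phi_3\equiv r_0+r_1\lambda$ modulo $\phi_2$. Up to a unit, $\Phi=ur_0^2-q_1r_0r_1+q_0r_1^2$, and $q_0,q_1,r_0$ lie in the maximal ideal $\mathfrak m=(x,y)$. Let $\alpha$ be the value of $r_1$ at the point. By \eqref{eq:diff}, $q_0\equiv\alpha y$ modulo $\mathfrak m^2$. If $\alpha\ne0$, then $\Phi\notin\mathfrak m^2$. If $\alpha=0$, then $\Phi\equiv ur_0^2$ modulo $\mathfrak m^3$, and $\partial_xr_0=4\phi_4(0)\ne0$ at the point.
\end{proof}

\begin{proposition}\label{prop:nodes}
All singular points of $X$ are nodes.
\end{proposition}

\begin{proof}
Let $P$ be a singular point whose tangent cone consists of one or two planes. By Proposition~\ref{prop:plane} these planes are not split. So each contains at most two lines through $P$, and $m\le4$.

If one of them contains two distinct lines $l_1,l_2$, then $l_2$ and the residual conic have intersection number at most 1 on $Z$. So this fiber of $l_1$ has Euler number at least 3. If $l_1$ has singularity 1, Lemma~\ref{lem:val}(a) gives $v(l_1)\le11$.

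A split plane through $P$ would contain one line from each plane of the cone, with valencies adding up to at least $29-m$. Then $m\ge3$, and one of the two valencies is at most 11. This gives $24\geq25$, which is absurd. So no split plane contains $P$.

Put $P$ at the origin. Let $x=0$ be a plane of the cone containing the largest number of lines through $P$. It cuts $X$ in $L\Gamma=0$, where $L(y,z)$ is a product of $4-d$ linear forms, and $\Gamma$ is irreducible of degree $d\ge2$ with multiplicity $d-1$ at $P$.

Give $x,y,z$ the weights $2,1,1$. The initial form of $F$ is $F_0=x\eta+g_1g_2g_3$, with linear forms $\eta,g_i$ in $y,z$ and $g_i\neq0$. Rescaling the variables shows that $\Phi(F)$ equals $\Phi(F_0)$, which has weight $11\cdot3-6\cdot4=9$, plus terms of higher weight. The resultant $\Phi(F_0)$ is a product of three factors. If bars denote values at a non-zero root of $g_1$, the first factor is
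\[g_1(\eta\bar g_2-\bar\eta g_2)(\eta\bar g_3-\bar\eta g_3)-\bar\eta^2F_0 .\]
Modulo $F_0$ this is a constant times $g_1^3$. Hence, on $X$, we have $\Phi=cx^3\eta^3+\Phi_1$, where $c\in\Bbbk$ and $\Phi_1$ has weighted order at least 10.

Let $k\le2$ be the order of $\Phi$ along $\Gamma$. Since $X$ is normal, $\Phi'=L^k\Phi/x^k$ is a regular form of degree $20+k(3-d)$. It does not vanish on $\Gamma$, and there it agrees with $L^k\Phi_1/x^k$. As $x$ is not a zero divisor modulo $F_0$, the latter has weighted order at least $10+k(2-d)$. So the number of zeros of $\Phi'$ on $\Gamma\smallsetminus P$, counted with multiplicity, is at most
\[d\bigl(20+k(3-d)\bigr)-(d-1)\bigl(10+k(2-d)\bigr)=10d+10+2k\le10d+14.\]
This bounds the number of lines that miss both $P$ and $\{x=L=0\}$.

If $d=4$, there are no other lines and $N\le54$. If $d=3$, the line in $x=0$ meets at most 11 lines, because $\Gamma$ lies in a singular fiber; so $N\le44+12$. If $d=2$, we have either a double line, or two lines each meeting at most 10 lines outside the plane; so $N\le34+22$. Each case contradicts $N\geq57$.
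\end{proof}

\section{Nodes on no split plane}\label{sec:nosplit}

Let $P$ be a node, with the notation of \eqref{eq:node}. Let $k\le2$ be the multiplicity of $C$ in $\FF$, and put $D=\FF-6e-kC$.

\begin{lemma}\label{lem:local}
The divisor $\FF-6e$ is effective, and it is singular at each of its points on $e$. Let $Q\in C\cap e$.
\begin{enumerate}[(a)]
\item Suppose that $Q$ lies on no $l_i$. If $k=0$, then $(D\cdot C)_Q\ge2(e\cdot C)_Q$. If $k>0$, then $k=1$, $9b+a'^2=0$ at $Q$, and $(D\cdot C)_Q=(e\cdot C)_Q=1$. In this case the asymptotic directions along $C$ have distinct limits in $T_QZ$.
\item If $Q\in l_i$ and $\mu_i=1$, then $k=0$ and $(D\cdot C)_Q=2(e\cdot C)_Q+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work where $s$ is finite. Then $s$ and $t=1/w$ are coordinates on $Z$ along $e=\{t=0\}$. Solving \eqref{eq:node} gives $\zeta=\sum_{i\ge1}c_i(s)t^i$, where $c_1=-a$, $c_2\equiv-b$ modulo $a$, and every $c_i$ lies in the ideal $(a,b)$. The function $\gamma=-\zeta/t$ is a local equation of $C+\sum\mu_il_i$. Put $J=(t,a)=(t,\gamma)$. Then $\gamma\equiv a+bt$ modulo $J^2$.

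A tangent vector $(\xi,\eta)$ in the coordinates $(s,t)$ determines the straight line $\epsilon\mapsto\bigl(s+\epsilon\xi,\ t/(1-\epsilon\eta/t)\bigr)$ of the $(s,w)$-plane. Expanding $z=s^2+\sum c_it^i$ along it gives the forms $\phi_2,\phi_3$. For $\psi_2=t\phi_2$ and $\psi_3=t\phi_3-\eta\phi_2$ we find
\begin{align*}
\psi_2&=t\bigl(1+O(t)\bigr)\xi^2-t\bigl(a'+O(t)\bigr)\xi\eta+\sum\tbinom{i+1}2c_it^{i-1}\eta^2,\\
\psi_3&=-\xi^2\eta+O(t)\,\xi+\sum\tbinom{i+1}3c_it^{i-2}\eta^3 .
\end{align*}
Since $F_z$ is $w^2$ times a unit, a local equation of $\FF$ is
\[t^{20}\,t^{-22}\,t^{12}\Res_{\xi,\eta}(\phi_2,\phi_3)=t^5\Res(\psi_2,\psi_3).\]
For $t=0$ both forms are divisible by $\eta$. So $\Psi=\Res(\psi_2,\psi_3)/t$ is regular, and it defines $\FF-6e$. The coefficients of $\psi_2$ lie in $J$, and $\psi_3\equiv-\eta(\xi^2+b\eta^2)$ modulo $J$. Since $t,\gamma$ is a regular sequence, we obtain, up to sign and modulo $J^3$,
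\[\Psi\equiv(a+4bt)^2+a'^2bt^2\equiv\gamma^2+6bt\gamma+b(9b+a'^2)t^2 .\]
Thus $\Psi\in J^2$, and one also reads off from $\psi_2,\psi_3$ that $\Psi|_e=\pm a^2$. This proves the first assertion, and (a) for $k=0$.

In (a) we have $b(Q)\ne0$, and $\gamma$ defines $C$ near $Q$. If $\gamma$ divides $\Psi$, then $9b+a'^2\in J$ and $\Psi/\gamma\equiv\gamma+6bt$ modulo $J^2$. So $a'(Q)\ne0$, $k=1$, and both intersection numbers are 1. On $C$ we have
\[\psi_2/t=\bigl(1+O(t)\bigr)\xi^2-\bigl(a'+O(t)\bigr)\xi\eta+(2c_2+5c_3t+\cdots)\eta^2 .\]
Its discriminant at $Q$ is $a'^2+8b=a'^2/9\ne0$.

In (b), $b$ has a simple zero at $Q$ and $a$ has a multiple one. Along $C$, with $\eta=1$, the roots of $\psi_2/t$ satisfy $\xi^2\sim2b$, and at these roots $\psi_3\sim-3b$. Hence $\Psi|_C=t^2\Res(\psi_2/t,\psi_3)$ has order $2\ord t+2$.
\end{proof}

We call $C$ \emph{asymptotic} if its tangent direction is everywhere asymptotic. With $u_0=-b/a$, this means that $(0,2,u_0'')$ is tangent to $X$ along $C$:
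\begin{equation}\label{eq:asym}
2F_z+a\,u_0''=0\quad\text{on }C.
\end{equation}

\begin{proposition}\label{prop:nosplit}
Let $P$ be a node on no split plane. Then one of the following holds:
\begin{enumerate}[(i)]
\item $m=1$, and $l_1$ contains a second node that lies on at least four lines;
\item $m=0$, $k=1$, $N\le60$, and $C$ is asymptotic.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $D\cdot C=124-14\mu+2k$. Let $n_i\le13-m$ be the number of lines that meet $l_i$ away from $P$. Let $\tau_i\le1$ be the number of these in the tangent plane $T_i$ to the cone along $l_i$. The points of $C$ with $a\ne0$ contribute at least $2(N-m)-\sum(n_i+\tau_i)$ to $D\cdot C$.

Let $Q_i\in C$ be the point over the root corresponding to $l_i$. We claim that it contributes at least $1+\tau_i$. If $Q_i$ lies over another node, it contributes at least 6 by Lemma~\ref{lem:local}. Otherwise $Q_i\in l_i$. If moreover $\tau_i=1$, then $\mu_i=1$, as $T_i$ would be split otherwise. The line in $T_i$ is tangent to the cone, so it meets $l_i$ at a singular point of $C\cup l_i$, that is, at $Q_i$. This proves the claim.

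Let $E\ge0$ be the amount by which $D\cdot C$ exceeds the sum of these lower bounds. Then
\begin{equation}\label{eq:count}
\begin{aligned}
2N&=124-14\mu+2k+m+\textstyle\sum n_i-E\\
&\le124-14(\mu-m)-m^2+2k-E .
\end{aligned}
\end{equation}
As $2N\ge114$, we get $\mu=m\le3$. If $k=0$, Lemma~\ref{lem:local} gives $E\ge2(6-m)$, so $2N\le112+2m-m^2\le113$. Hence $k=1$ and no $Q_i$ lies on $e$. The points of $C\cap e$ contribute $6-m$ to $E$. With $E'=E-(6-m)\geq0$,
\[2N\le120+m-m^2-E'.\]

Suppose that some $Q_i$ lies on the exceptional curve $e'$ of another node. Then $\FF-6e'$ passes through $Q_i$, so it is singular there. Thus $(D\cdot C)_{Q_i}\ge7$ and $E'\ge5$. This forces $m=1$, and \eqref{eq:count} gives $n_1\ge11$. Since $v(l_1)\le8$ by Lemma~\ref{lem:val}(b), we are in case (i).

Assume from now on that $C\smallsetminus e$ lies in the smooth locus of $X$. The asymptotic directions $V_1,V_2$ along $C$ are generically distinct. As $k=1$, exactly one of them, say $V_1$, is a root of $\phi_3$. So both are defined over the function field of $C$. Let $\Omega$ be a non-zero regular 2-form on $Z$. The formula
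\[\omega(T)=\frac{\Omega(T,V_1)\,\Omega(T,V_2)}{\Omega(V_1,V_2)}\]
defines a rational quadratic differential on $C$. By Lemma~\ref{lem:local} it is regular at $C\cap e$.

\emph{We claim that a pole $Q$ of order $n$ contributes at least $2n$ to $E'$.} Choose general affine coordinates at $Q$, and let $\tau,\lambda_1,\lambda_2$ be the slopes of $C,V_1,V_2$. On $C$ write $\phi_2=u(\lambda-\lambda_1)(\lambda-\lambda_2)$ and $\phi_3=(\lambda-\lambda_1)g(\lambda)$, and put $h=\ord_Qu$. Since $Q$ is a pole, $\tau-\lambda_1$ and $\tau-\lambda_2$ have the same order $r$, and $\lambda_1-\lambda_2$ has order $n+2r$. Differentiating $\phi_2(\lambda_1)=0$ along $C$ and using \eqref{eq:diff} gives
\[(\tau-\lambda_1)\,g(\lambda_1)=-u(\lambda_1-\lambda_2)\,d\lambda_1/dx .\]
So $g(\lambda_1)$, and hence $g(\lambda_2)$, has order at least $n+r$. By \eqref{eq:key}, a local equation of $D$ restricts on $C$ to a unit times $u^3\phi_4(\lambda_1)(\lambda_2-\lambda_1)g(\lambda_2)/(\lambda_1-\tau)$. Therefore
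\[(D\cdot C)_Q\ge2n+M,\qquad M=3h+2r+\ord_Q\phi_4(\lambda_1).\]

It remains to show that the lines through $Q$ contribute at most $M$. At most one of them is tangent to $C$. If it has slope $\lambda_0$ and contact of order $i\ge2$, then $\phi_2(\lambda_0)$ has order at least $i$ on $C$. So does
\[\phi_2(\tau)-\phi_2(\lambda_0)=(\tau-\lambda_0)\cdot u(\tau+\lambda_0-\lambda_1-\lambda_2),\]
because the first factor has order at least $i-1$ and the second vanishes at $Q$. Hence $i\le h+2r$. If $h=0$, there is at most one line through $Q$, and if there is one, $\phi_4(\lambda_1)$ vanishes at $Q$. If $h>0$, there are at most four lines, and four only if $h\ge2$. In each case the contribution is at most $M$, which proves the claim.

A non-zero quadratic differential on $\PP^1$ has at least four poles, counted with multiplicity. This would give $E'\ge8$ and $N\le56$. Thus $\omega=0$ and $C$ is asymptotic. At a point $Q_i$, equation \eqref{eq:asym} would give $F_z=F_w=0$, and then $F_s=0$ as well. So $m=0$ and $N\le60$.
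\end{proof}

\begin{proposition}\label{prop:unique}
In case (ii) the characteristic is $5$, and $X$ is projectively equivalent to the surface \eqref{eq:node} with
\[f_3=sz^2-s,\qquad f_4=z^4-z^2+1-s^2\zeta+\zeta^2 .\]
\end{proposition}

\begin{proof}
On $C$ we have $F_z=u_0^2+a_1u_0+b_1$. Here $a_1,b_1$ are the restrictions of $\partial_zf_3,\partial_zf_4$ to $z=s^2$, and $\deg a_1\le4$. The form $a$ has six simple roots. At each of them the double pole in \eqref{eq:asym} gives $b=a'^2$, while $9b+a'^2=0$ by Lemma~\ref{lem:local}. So the characteristic is 5.

Put any one of the roots at infinity. Rescaling $w$ and adding a linear form to it, we arrange that $a=s^5+\alpha s^4+\cdots$ and $b=a'^2+s^3a$. Then \eqref{eq:asym} shows that $(2s^3-a_1)a'^2/a$ is a polynomial. Hence $a_1=2s^3$, and \eqref{eq:asym} determines $b_1$. So $a$ determines $f_3$, and it determines $f_4$ up to a multiple of $\zeta^2$.

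Write $X$ near $C$ as $w=\sum u_j(s)\zeta^j$. Equation \eqref{eq:asym} says that $u_1=u_0''/2$. Consider the line joining the points $s$ and $s+\nu$ of the conic $\zeta=0$. In the coordinates $(s,\zeta)$ it is $\epsilon\mapsto(s+\epsilon,\nu\epsilon-\epsilon^2)$. The coefficients of $\epsilon^2$ and $\epsilon^3$ in $w$ are
\begin{equation}\label{eq:chord}
\nu(u_1'+\nu u_2),\qquad -\tfrac23u_1'+\nu(\tfrac12u_1''-2u_2)+\nu^2u_2'+\nu^3u_3 .
\end{equation}
Their resultant vanishes because $C\subset\FF$. Since $u_0$ has simple poles, $u_1'\ne0$. In characteristic 5 we obtain
\begin{equation}\label{eq:hyper}
3u_2^3+2u_1''u_2^2+u_1'u_2u_2'-u_1'^2u_3=0 .
\end{equation}

With the weights $1,2,3$ for $s,z,w$ we have
\[F=(\zeta w^2+sz^2w+z^4)+\alpha\bigl((s^4-\zeta^2)w+sz^3\bigr)+(\text{weight}\le6).\]
Solving modulo $\zeta^4$, up to terms of weight at most 1, gives
\[w=-s^3-3s\zeta+\alpha(s^{-2}\zeta^2+s^{-4}\zeta^3)+\cdots .\]
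So the left side of \eqref{eq:hyper} is $\alpha s^{-4}+O(s^{-5})$ at infinity, and $\alpha=0$. The same applies to the coordinate $1/(s-s_0)$ for each finite root $s_0$, which gives $a''(s_0)=0$. Thus $a''=0$, and we may take $a=s^5-s$.

Now $f_3=sz^2-s$ and $f_4=z^4-z^2+1-s^2\zeta+(1+\kappa)\zeta^2$ for some $\kappa\in\Bbbk$. The discriminant is $f_3^2-4\zeta f_4=a^2+\zeta+\kappa\zeta^3+\zeta^5$, and the quadratic formula gives
\[u_1=2s-a^{-3},\qquad u_2=3a^{-5}-\kappa a^{-1},\qquad u_3=3\kappa a^{-3}.\]
The left side of \eqref{eq:hyper} equals $2\kappa(\kappa-2)^2a^{-3}$. It remains to exclude $\kappa=2$.

If $\kappa=2$, then $u_1'=2(1+a^{-4})=-au_2$. Its zeros form the set $\Sigma=\mathbb F_{25}\smallsetminus\mathbb F_5$. Let a line meet $C$ at $s\ne s'$. By \eqref{eq:chord}, either $s\in\Sigma$ or $s'=s^5$, and the same holds with $s,s'$ interchanged. So both lie in $\Sigma$. A line tangent to $C$ also touches it at a point of $\Sigma$. At most four lines pass through a smooth point, and at most one of them is tangent to $C$. So $N\le20(1+\frac32)=50$, a contradiction.
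\end{proof}

\section{Nodes on split planes}\label{sec:split}

Let $P$ be a node on a split plane. A line not through $P$ meets at most two of the $l_i$. If it meets two, we call it a \emph{chord}. Let $G_i$ be the set of those meeting $l_i$ only, and $G_0$ the set of those meeting none. Put $q_i=|G_i|$, and let $p_i$ be the number of split planes through $l_i$.

Each line of $G_i$ spans with $l_i$ a plane whose residual conic is irreducible. In particular the lines of $G_i$ are disjoint on $Z$. The $m-1$ planes $\langle l_i,l_j\rangle$ give further reducible fibers of $l_i$. Hence
\begin{equation}\label{eq:pq}
N=m+\sum_{i=1}^m(p_i+q_i)+q_0,\qquad p_i+2q_i\le26-2m .
\end{equation}
If $p_i>0$, then $l_i$ has singularity 1 and $v(l_i)=2p_i+q_i\le13$. Chords have singularity 0. If $\mu=6$, the lines of $G_0$ lie in the plane of the conic $C$, so $q_0\le2$. By Proposition~\ref{prop:plane} and Lemma~\ref{lem:six}, $3\le m\le6$.

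\begin{lemma}\label{lem:m6}
$m\ne6$.
\end{lemma}

\begin{proof}
Otherwise $p_i+q_i\ge9$ for some $i$, which forces $(p_i,q_i)=(4,5)$. By Euler numbers, the fibration $|f|$ of $l=l_i$ has exactly four fibers $I_3$ and six fibers $I_2$, and $e$ is a section. The components disjoint from $e$ are four pairs of chords $\theta_j,\theta_j'$, the five lines $g\in G_i$, and a conic $\theta$ with $l\cdot\theta=2$.

The twelve classes $e$, $f$, $\theta_j+\theta'_j$, $g$, $\theta$ span a lattice $W$ of determinant $-2^{10}$. The five classes
\[\delta_j=\theta_j-\theta_j',\qquad \delta_0=2\Bigl(l-2e-5f+\theta+\sum(\theta_j+\theta_j')\Bigr)+\sum g\]
have square $-6$, and they are orthogonal to $W$ and to each other. In the $\mathbb F_3$-space of Lemma~\ref{lem:coh}(a), $W^\perp$ has dimension 10 and determinant 1. So it has no totally isotropic subspace of dimension 5.

Hence a non-empty signed sum of the $\delta_j$ equals $3r$ with $r\in\Pic Z$. Since $r^2$ is an integer, the sum has three terms and $r^2=-2$. As $r\cdot f=r\cdot e=0$, the class $r$ is supported on a single fiber. It is therefore orthogonal to at least four of the five $\delta_j$, a contradiction.
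\end{proof}

\begin{lemma}\label{lem:m5}
$m\ne5$.
\end{lemma}

\begin{proof}
Otherwise $p_i+q_i\le9$ for all $i$, so $q_0\ge7$. Hence $\mu=5$ and $C$ is a twisted cubic. The quadrics through $C$ cut, apart from fixed components, the system $|h|$ with $h=2e+\sum l_i$ and $h^2=2$. It has no base points, since each $h-l_i$ is a fiber of type $I_0^*$. So it defines a morphism $\varrho\colon Z\to\PP^2$ of degree 2, branched along a sextic \cite{SD}. Let $\iota$ be the covering involution.

The line $\varrho(e)$ pulls back to $h$, so it is a component of the sextic. It meets the residual quintic transversally at the five points $\varrho(l_i)$. The fibers of $\PP^3\smallsetminus C\to\PP^2$ are the secants and tangents of $C$. So the lines of $G_0$ are contracted to distinct singular points of the quintic, which we call marked.

A line component of the quintic contains at most two marked points. Indeed, let $R$ be the curve over it. If $R\cdot H>0$, the claim holds because the pullback of the line has degree 5 and contains $2R$ and some $l_i$. If $R$ is exceptional, it lies over a node on some $l_i$, which no line of $G_0$ contains.

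Thus a quintic with $1,2,3,5$ line components has at most $2+4$, $4+1$, $6$, $5$ marked points. An irreducible quintic has at most six. It follows that the quintic consists of a smooth conic $B$ and a singular irreducible cubic, meeting transversally in six marked points. Moreover $q_0=7$, $N=57$ and $p_i+q_i=9$ for all $i$. After renumbering,
\[\varrho^*B=2R+l_1+l_2+s_1+\dots+s_6,\qquad s_j\in G_0 .\]
Intersecting with $H$, $e$ and the $l_i$ shows that $R$ is a chord in $\langle l_1,l_2\rangle$. By \eqref{eq:plane},
\begin{equation}\label{eq:R}
v(R)\ge24-p_1-p_2\ge16 .
\end{equation}

Let $g\in G_j$ with $j\in\{3,4,5\}$. Then $\varrho(g)$ is a line through $\varrho(l_j)$, and $g\cdot\varrho^*B=2$. If $g$ meets $R$, it meets none of $s_1,\dots,s_6$, and $\varrho(g)$ is tangent to $B$. Also $\iota g$ meets $g$, so $\iota g\notin G_j$. Hence the number $x_j$ of such lines is at most 2. If $g$ misses $R$, it meets two of $s_1,\dots,s_6$. Counting degrees shows that $\iota g$ is then another line of $G_j$ missing $R$. Hence $q_j\equiv x_j$ modulo 2.

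Consider a split plane through $R$ other than $\langle l_1,l_2\rangle$. Its three other lines together meet each of $l_3,l_4,l_5$ once. By the previous paragraph they cannot include both a line of some $G_j$ and a line of $G_0$. So there is one from each of $G_3,G_4,G_5$. Thus $R$ lies on $p\le1+\min x_j\le3$ split planes, and Euler numbers give $v(R)\le12+\frac32p$.

By \eqref{eq:R}, we get $x_3=x_4=x_5=2$, $v(R)=16$ and $p_1=p_2=4$. Then $p_3,p_4,p_5$ are odd. This is impossible, as $\sum p_i$ is even.
\end{proof}

\begin{lemma}\label{lem:m4}
We have $m=4$ and all $p_i=3$. Up to order, $(q_1,\dots,q_4)$ is $(7,7,7,7)$ or $(7,7,7,6)$.
\end{lemma}

\begin{proof}
We know that $m=3$ or $4$. By Proposition~\ref{prop:plane} and \eqref{eq:pq}, some line, say $l_1$, has valency 13 and $p_1=m-1$. Every other $l_i$ then has valency at least $16-m$. So it suffices to exclude a line $l=l_m$ with $(p_m,q_m)=(2,12-m)$.

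Its fibration $|f|$ would have two fibers $I_3$ and nine fibers $I_2$. Consider $e$, $f$, $l$ and the 13 fiber components disjoint from $e$. Modulo 2, their Gram matrix has a kernel of dimension 8. It is spanned by the even sums of lines of $G_m$ and, if $m=4$, by one conic. By Lemma~\ref{lem:coh}, the sum of eight lines of $G_m$ is divisible by 2.

Let $u,u'$ be the chords in $\langle l_1,l_2\rangle$. Each of the eight lines meets exactly one of them. Say $u$ meets $j\ge4$ of the eight; $j$ is even. Put
\[x=u+\tfrac12\sum\pm g+(2-j/2)f,\]
where the sum runs over the eight lines and the plus sign goes with those meeting $u$. Then $x^2=-2$ and $x\cdot f=1$, so $x$ is effective. Also $x\cdot H=3-j/2\le1$ and $x\cdot u'=-1$. Thus $x$ is $u'$ plus exceptional curves. But then $x\cdot u'=-2$, a contradiction.
\end{proof}

\section{Four lines through a node}\label{sec:four}

We now exclude the configuration of Lemma~\ref{lem:m4}. By \eqref{eq:pq}, $q_0\ge13$, and $q_0\ge14$ if some $q_i=6$. The divisor $f=2e+l_1+\dots+l_4$ is a fiber of type $I_0^*$. The lines of $G_0$ are the lines in the other fibers of $|f|$. The lines of $G=G_1\cup\dots\cup G_4$ are sections.

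Number the partitions $12|34$, $13|24$, $14|23$ by $k=1,2,3$. The four chords belonging to the $k$-th partition, or \emph{$k$-chords}, form a quadrangle. We give opposite sides the same sign and adjacent sides different signs, and write $u_{ij}^\pm$. The residual conics $H-u_{12}^+-u_{34}^-$ and $H-u_{12}^--u_{34}^+$ add up to a fiber $\Theta_1$ of $|f|$. We define $\Theta_2,\Theta_3$ in the same way. Two of these fibers can coincide only if they consist of four lines, and all three cannot coincide.

\subsection*{The fibers}

\begin{lemma}\label{lem:fibers}
The point $P$ is the only node. The lines of $G_0$ lie in $\kappa$ \emph{quadrangles} (fibers of four lines), $\alpha$ \emph{triangles} (two lines and a conic), and $o$ fibers made of a line and a cubic, where
\[o\le1,\qquad 2\kappa+\alpha=7-o,\qquad \kappa\ge2-o .\]
Each $\Theta_k$ is a quadrangle or a triangle. The curves $e$, $l_i$ and the lines of $G_0$, with one line omitted from each quadrangle, are independent in $\Pic Z/2$.
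\end{lemma}

\begin{proof}
If $q_i=7$, the known fibers of $l_i$ have total Euler number at least 23. So there is at most one further node, and it lies on a line of $G_i$. Such a node lies on at least three lines. By Proposition~\ref{prop:nosplit} and Lemma~\ref{lem:m4}, it lies on exactly four. Its exceptional curve $e'$ therefore meets at most one line of $G_0$, and none if $q_0=13$. It follows that every fiber other than $f$ is reduced.

Let $\Gamma$ be the dual graph of $G_0$, enlarged by at most one curve $K$ as follows. If $e'$ exists, take $K=e'$. Otherwise, if some fiber consists of two irreducible conics, let $K$ be one of them. The components of $\Gamma$ are quadrangles of lines and paths. Let $o$ be the number of paths with an odd number of vertices. Consider $e$, the $l_i$ and the vertices of $\Gamma$, with one line omitted from each quadrangle. These are $5+|\Gamma|-\kappa$ classes, and their Gram matrix has corank $3+\kappa+o$ modulo 2.

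We claim that they are independent modulo 2. Every element of the kernel is a sum of at most $4+9$ disjoint curves, including an even number of the $l_i$. If it is divisible by 2, it has eight terms. Its degree is even, so all eight are lines. There are three cases.

If all four $l_i$ occur, with $s_1,\dots,s_4\in G_0$, then $(f-\sum s_j)/2$ has square $-2$ and degree 0. It is an exceptional curve meeting four lines of $G_0$, which is impossible.

In the other two cases we choose a chord $u$ that meets $j\ge4$ of the eight lines. We put $x=u+\frac12\sum\pm l$, summed over the eight lines, with the plus sign for those meeting $u$. Then $j$ is even, $x^2=j-6$ and $x\cdot H=j-3$.

If exactly $l_1,l_2$ occur, choose $u$ in $\langle l_3,l_4\rangle$. Put $y=x-e$ if $j=4$, and $y=H-x$ if $j=6$. Then $y^2=-2$, $y\cdot H=y\cdot e=1$ and $y\cdot l_i=0$ for all $i$. This gives a fifth line through $P$, which is impossible.

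If no $l_i$ occurs, the eight lines account for Euler number 16 out of the available 18. Hence some $\Theta_k$, say $\Theta_1$, is a quadrangle containing two of them: otherwise the $\Theta_k$ would need at least 3 more. Let $u,u'$ be the chords in $\langle l_1,l_2\rangle$. Then $u$ meets exactly one of these two lines, say $s$, so $j=4$ or $6$. If $j=4$, then $x\cdot u'=-1$, which is impossible as in Lemma~\ref{lem:m4}. If $j=6$, the line in the effective class $H-x$ is a chord in $\langle l_3,l_4\rangle$ that meets $s$ but not $u$. However, the two 1-chords meeting $s$ are coplanar. This proves the claim.

Lemma~\ref{lem:coh}(a) now gives $|\Gamma|+o\le14$. So $K$ does not exist, and $(q_0,o)$ is $(13,1)$ or $(14,0)$. Finally, $4\kappa+3\alpha+2o\le18$ gives $\kappa\ge2-o$.
\end{proof}

\subsection*{Sign vectors}

A line $g\in G$ meets exactly one $k$-chord. Let $\eps_k(g)$ be its sign. A line $s\in G_0$ outside $\Theta_k$ meets two $k$-chords, which have the same sign $\eps_k(s)$. If $s\subset\Theta_k$, it meets two $k$-chords of different signs, and we put $\eps_k(s)=0$. Intersecting lines of $G_0$ have opposite vectors $\eps=(\eps_1,\eps_2,\eps_3)$, because their plane cannot contain two skew chords. So each fiber $\Theta$ with lines of $G_0$ has a vector $\pm\eps_\Theta$. If $o=1$, we call the isolated line $s_0$ and choose the signs so that $\eps(s_0)=(+,+,+)$.

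\begin{lemma}\label{lem:Omega}
Give the three kinds of fibers in Lemma~\ref{lem:fibers} the weights $w=6,4,3$. The matrix
\[\Omega=24I-\sum w_\Theta\,\eps_\Theta\eps_\Theta^{\,t}\]
is positive semidefinite. If $\Omega_{ii}=\Omega_{jj}$ with $i\neq j$, then $|\Omega_{ij}|<\Omega_{ii}$.
\end{lemma}

\begin{proof}
Let $z_k$ be the signed sum of the four $k$-chords. These classes have square $-16$. They are orthogonal to each other and to $H,e,l_i$, and $z_k\cdot s=2\eps_k(s)$. Project them orthogonally to the span of $H$, $e$, the $l_i$ and $G_0$. This amounts to projecting orthogonally to the classes $s_1-s_2+s_3-s_4$, $s_1-s_2$ and $s_0-f/4$ of the three kinds of fibers, whose squares are $-16$, $-6$ and $-2$. The projections have Gram matrix $-\frac23\Omega$. The Hodge index theorem gives the first claim.

If the second fails, say for $i,j=1,2$, then $z_1\pm z_2$ is a rational combination of fiber components. Modulo fiber components, $z_k\equiv\pm(4u^\pm_{1,k+1}-2H)$. So a difference $u_{12}-u_{13}$ of two chords is a rational combination of the curves listed in Lemma~\ref{lem:fibers}. By their independence modulo 2, the denominators are odd. But these curves have even intersection with $l_2+l_4$, whereas $(u_{12}-u_{13})\cdot(l_2+l_4)=1$.
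\end{proof}

\begin{definition}
A \emph{$k$-plane} is a split plane consisting of a $k$-chord, a line $s\in G_0$ and two lines $g,g'\in G$. Let $n_k$ be the number of $k$-planes.
\end{definition}

Three pairwise intersecting lines on $Z$ are coplanar. So intersecting lines $g\in G$ and $s\in G_0$ span a $k$-plane exactly when $\eps_k(g)=\eps_k(s)$. We shall use the following consequences.
\begin{enumerate}[(R1)]
\item If $g$ meets $s$, their vectors agree in at most one position. Each $g$ lies in at most one $k$-plane, and each $s$ in at most two.
\item In a $k$-plane, let $j\ne k$. If $\eps_j(s)\ne0$, then $\eps_j(g)=\eps_j(g')=-\eps_j(s)$. Otherwise $\eps_j(g)=-\eps_j(g')$.
\item In a $k$-plane, the lines of $G_0\smallsetminus\{s\}$ meeting $g$ or $g'$ are those outside the fiber of $s$ that miss the chord. Each meets exactly one of $g,g'$. They are the lines in other fibers with $\eps_k=-\eps_k(s)$, and two intersecting lines of $\Theta_k$. If $\Theta_k$ is a triangle, these last two are present for exactly one $k$-chord of each sign.
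\end{enumerate}
Rules (R2) and (R3) hold because a line outside a split plane meets exactly one of its four lines.

A chord on $p$ split planes has valency at most $(23+3p)/2$, since its fiber containing $e$ has Euler number at least 4. So valency 17 needs $p\ge4$, and valency 18 needs $p\ge5$. For a $k$-chord, one of these planes contains $P$, at most one contains two lines of $\Theta_k$, and the rest are $k$-planes. By \eqref{eq:plane}, the valencies of $u_{ij}^+$ and $u_{ij}^-$ add up to $N+4-v(l_i)-v(l_j)$. Let $d_k=|G|-2n_k$ be the number of lines of $G$ in no $k$-plane. We obtain
\begin{equation}\label{eq:nk}
\begin{array}{c|cc}
 &\Theta_k\text{ a quadrangle}&\Theta_k\text{ a triangle}\\\hline
o=1& n_k\ge10,\ d_k\le8& n_k\ge12,\ d_k\le4\\
o=0& n_k\ge11,\ d_k\le5& n_k\ge13,\ d_k\le1 .
\end{array}
\end{equation}

For a $k$-plane and $j\neq k$, let $c_j\le2$ be the number of the lines $g,g'$ that lie in a $j$-plane. If $\eps_j(s)\ne0$, then $c_j$ is the number of lines in (R3) with $\eps_j=-\eps_j(s)$. Call the plane \emph{$j$-full} if $c_j=2$. Summing over the $k$-planes gives
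\begin{equation}\label{eq:full}
\sum(2-c_j)\le d_j .
\end{equation}
In particular, at least $n_k-d_j$ of the $k$-planes are $j$-full. Finally, (R1)--(R3) imply:
\begin{enumerate}[(R1)]\setcounter{enumi}{3}
\item If $\eps(s)$ has no zero entry and $-\eps(s)$ is the vector of a line in another fiber, then $s$ lies in no $k$-plane.
\end{enumerate}

\subsection*{The contradiction}

\begin{proposition}\label{prop:split}
No node lies on a split plane.
\end{proposition}

\begin{proof}
We go through the values of $\kappa$. Write $\Omega^\circ=(\Omega_{23},\Omega_{13},\Omega_{12})$.

\emph{\S\ One quadrangle.} Here $o=1$ and $\alpha=4$. The entry $\Omega_{kk}$ is 5 if $\Theta_k$ is the quadrangle, and 3 otherwise. Modulo 8, the entry $\Omega_{ij}$ is $5$ if both $\Theta_i,\Theta_j$ are the quadrangle, $1$ if exactly one is, and $3$ or $7$ if neither is. By Lemma~\ref{lem:Omega} it equals $-3$, $1$ and $-1$, respectively. So $\det\Omega$ is 16 or 32.

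Consider $H,f,e,l_1,l_2,l_3,z_1,z_2,z_3$ and the lines of $G_0$ other than one side of the quadrangle. The Gram determinant of these 21 classes is $\pm\det\Omega$ times powers of 2 and 3. This contradicts Lemma~\ref{lem:coh}(c).

\emph{\S\ Two quadrangles, $o=0$.} Here $\alpha=3$, and $\Omega_{kk}$ is 6 for a quadrangle and 4 for a triangle. If $\Theta_2,\Theta_3$ are triangles, then $|\Omega_{23}|\ge4$, against Lemma~\ref{lem:Omega}.

If no $\Theta_k$ is a triangle, say $\Theta_1=\Theta_2$, we can choose the signs so that $\Omega_{13}=\Omega_{23}=4$. Then $\Omega_{12}\in\{4\pm6,-12\pm6\}$, so $\Omega_{12}=-2$. The vector $(1,1,-1)$ has negative norm, which is impossible.

Suppose that only $\Theta_3$ is a triangle. For $i=1,2$ we have $|\Omega_{i3}|\le4$. So the two other triangles have the same value of $\eps_i\eps_3$, opposite to that of the quadrangle other than $\Theta_i$. By (R4), their lines lie in no 1-plane. A 1-plane with $s$ in a quadrangle has $c_3=1$. So a 3-full 1-plane has $s\subset\Theta_3$, and there are at most four of them. But \eqref{eq:nk} requires ten.

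\emph{\S\ Two quadrangles, $o=1$.} Here $\alpha=2$, and $\Omega_{kk}$ is 7 for a quadrangle and 5 for a triangle. There are four cases. In the first three we list the values of $\Omega^\circ$ allowed by the $2\times2$ minors, up to interchanging the indices 1 and 2.

(a) \emph{No $\Theta_k$ is a triangle, and $\Theta_1=\Theta_2$.} The values are $(5,5,-5)$, $(5,-3,3)$, $(-3,-3,-5)$ and $(-3,-3,-1)$. Only the last has $\det\Omega\ge0$. It gives $\Theta_3$ the vector $\pm(+,+,0)$, and the triangles the vectors $\pm(-,+,+)$ and $\pm(+,-,+)$.

A 1-plane has $c_2=2$ if $s=s_0$, $c_2=0$ if $\eps(s)=(+,+,0)$, and $c_2=1$ otherwise. By \eqref{eq:nk} and \eqref{eq:full}, the first kind occurs and the second does not. In a plane of the first kind, a line with vector $(+,-,-)$ meets the line $(-,+,-)$, and the two span a 3-plane. Both lines of $G$ in this 3-plane have vector $(+,-,-)$. By (R3), one of them meets a line $(+,+,0)$. This gives a 1-plane of the second kind, a contradiction.

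(b) \emph{Only $\Theta_3$ is a triangle, and $\Theta_1\ne\Theta_2$.} The values are $(-1,-1,-3)$, $(-5,-5,-3)$, $(-1,-5,5)$ and $(-1,-5,-3)$. Only the first has $\det\Omega\ge0$. It gives $\Theta_2$ the vector $\pm(+,0,-)$, and the other triangle the vector $\pm(+,+,+)$. By (R4), neither $s_0$ nor the line $(-,-,-)$ lies in a 1-plane. All other 1-planes with $s\not\subset\Theta_3$ have $c_3=1$. So at most four 1-planes are 3-full, whereas six are required.

(c) \emph{Only $\Theta_3$ is a triangle, and $\Theta_1=\Theta_2$.} The only value is $(-1,-5,3)$. It gives $\Theta_3$ the vector $\pm(+,+,0)$, the other quadrangle $\pm(+,-,+)$, and the other triangle $\pm(-,+,+)$. Six 2-planes must be 3-full. Those with $\eps(s)=\pm(+,-,+)$ or $(-,+,+)$ have $c_3=1$.

There is no 2-plane with $\eps(s)=(-,-,0)$. Indeed, its line meeting $s_0$ would lie in a 1-plane through $s_0$, and such a plane would have $c_3=3$.

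There is at most one with $\eps(s)=(+,-,-)$. Indeed, its line $g$ meeting $s_0$ lies in a 3-plane through $s_0$. The two lines of $G$ in that plane have vector $(-,-,+)$, so they cannot meet the line $(-,-,0)$. By (R3) this determines the chord, hence the 3-plane, hence its line $g$ meeting $s$.

The lines $s_0$ and $(+,+,0)$ give at most four more planes. The total is at most five, a contradiction.

(d) \emph{$\Theta_2$ and $\Theta_3$ are triangles.} Since $|\Omega_{23}|<5$, the quadrangles have opposite values of $\eps_2\eps_3$. By (R3), the 3-full 2-planes are at most four with $s\subset\Theta_3$, at most two with $(\eps_2,\eps_3)(s)=(-,-)$, and at most one with $s=s_0$. But eight are required.

\emph{\S\ Three quadrangles.} The remaining $2-o$ lines of $G_0$ lie in a single fiber $\Xi$. If $\Xi$ is one of the $\Theta_k$, say $\Theta_3$, then $o=0$. In this case $c_3$ is odd for every 1-plane with $s\not\subset\Xi$. So at most four 1-planes are 3-full, instead of ten.

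Suppose next that $\Theta_1=\Theta_2$. By Lemma~\ref{lem:Omega}, the two other quadrangles have opposite values of $\eps_1\eps_2$. Sum $c_2$ over the 1-planes. Each line of $\Xi$ contributes at most 4 through the planes containing it, and at most 4 through (R3). There are no other contributions. So the sum is at most 8 for $o=1$ and at most 16 for $o=0$. But \eqref{eq:nk} and \eqref{eq:full} require 12 and 17, respectively.

Finally, suppose that the $\Theta_k$ are the three quadrangles. Normalize $\eps_\Xi=\pm(+,+,+)$. By Lemma~\ref{lem:Omega}, the quadrangles have vectors $\pm(0,+,-)$, $\pm(+,0,-)$ and $\pm(+,-,0)$. Call a $k$-plane ordinary if $s\not\subset\Xi$.

Consider an ordinary plane, say a 1-plane with $\eps(s)=(+,0,-)$; the other cases are symmetric. Its lines of $G$ have vectors $\eps(g)=(+,+,+)$ and $\eps(g')=(+,-,+)$. Each meets a line $(-,+,0)$, so $g$ lies in an ordinary 2-plane. By (R1) and (R3), $g$ then meets a line $(0,-,+)$ and $g'$ meets a line $(0,+,-)$. Thus $g$ lies in three ordinary planes and $g'$ in only one.

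It follows that there are at most $\frac34|G|$ ordinary planes. On the other hand there are at least $n_1+n_2+n_3-6(2-o)$ of them. By \eqref{eq:nk}, this is at least 24 if $|G|=28$, and at least 21 if $|G|=27$. Both are too many.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a singular K3 quartic surface with $N\ge57$. Its singular points are nodes by Proposition~\ref{prop:nodes}. None of them lies on a split plane, by Proposition~\ref{prop:split}. So Proposition~\ref{prop:nosplit} applies to every node. In particular each node lies on at most one line, which rules out case (i).

Hence $N\le60$. By Proposition~\ref{prop:unique}, the characteristic is 5 and $X$ is unique up to projective equivalence. Example~\ref{ex:60} shows that this surface is $Y_{60}$ and that $N=60$. Example~\ref{ex:56} gives the last assertion.
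\end{proof}

\section{Surfaces attaining the bounds}\label{sec:examples}

Let $\omega$ be a primitive cube root of unity.

\begin{example}\label{ex:60}
Consider $Y_{60}$ in characteristic 5, and put $S_j=\sum x_i^j$. At a singular point all the $x_i$ are roots of one polynomial $T^3-S_2T-c$. If they take at most two values, then $S_1=0$ forces the point $P=[1:1:1:1:1]$. If they take three values, these add up to zero. The point is then $[0:0:0:1:-1]$ or $[0:1:1:-1:-1]$, up to order, and we would need $S_2=1$. This fails for both. So $P$ is the only singular point. It is a node, with tangent cone $S_2=0$.

On the line
\[t\mapsto[\omega^2+2\omega t:\omega^2-2\omega t:\omega+t:\omega-t:2]\]
we have $S_1=0$, $S_2=2+2(1-\omega^2)t^2$ and $S_4=S_2^2$. Two of the ten coincidences $x_i=x_j$ occur at $t=0$. The others occur at the eight distinct points $\pm1$, $\pm(\omega-1)$, $\pm(\omega-2)$, $\pm(3+3\omega)$. So the stabilizer of the line in the symmetric group fixes the point $t=0$, and it is generated by $(12)(34)$. The orbit consists of 60 lines.

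In the coordinates of Proposition~\ref{prop:unique}, the projection from $P$ is branched along the Hermitian curve $z^5+z=2s^6$, which is projectively the Fermat sextic. So $Z$ is the supersingular K3 surface of Artin invariant 1 studied in \cite{shimada}.
\end{example}

\begin{example}\label{ex:56}
Let $\lambda=1$ in characteristic 19 and $\lambda=-1$ in characteristic 5. Consider the surface
\[w^2f_2+f_4=0,\qquad f_2=x^2+y^2+z^2,\qquad f_4=x^4+y^4+z^4+\lambda f_2^2 .\]
The curves $f_2=0$ and $f_4=0$ meet transversally at the eight points $[1:\pm\omega:\pm\omega^2]$ and $[1:\pm\omega^2:\pm\omega]$. These give eight lines through the node $[0:0:0:1]$. The other singular points lie on $w=0$, at the singular points of $f_4=0$. There are none in characteristic 19, and there are three nodes in characteristic 5.

Let $A=(1,\omega,\omega^2)$. On the line $A+t(-1,\omega,\omega^2)$ we have $f_2=-4t$ and $f_4=-8t(1-\lambda t)^2$. On the line $A+t(-1,\omega^2,\omega)$ we have $f_2=2t$ and
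\[f_4=-8t+(18+4\lambda)t^2-8t^3=-8t(1+t)^2 .\]
In both cases $f_4/f_2$ is a non-zero square, so two lines of the surface lie over the given line. Under signed permutations of $x,y,z$, the two lines have distinct orbits of length 12. This gives $8+48=56$ lines. The surface is not $Y_{60}$, which has no line through its node, so there are no others.
\end{example}

\end{document}
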